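\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\operatorname{Prob}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Surjectivity of the map from full to reduced $L^p$ crossed products characterizes amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, $p\neq2$. We prove that the canonical map from the full to the reduced $L^p$ crossed product by a locally compact group is surjective for all coefficient algebras if and only if the group is amenable. For a free action of a countable exact group on a compact metrizable space, and for every action of a countable linear group on such a space, the map is surjective if and only if the action is amenable.
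\end{abstract}
\maketitle

\section{\textbf{Introduction}}

A function $f\in L^1(G)$ on a locally compact group $G$ acts on $L^p(G)$ by the convolution operator
\[
\lambda_p(f)\zeta(t)=\int_G f(s)\zeta(s^{-1}t)\,ds .
\]
It also acts on the space of any isometric representation $v$ of $G$, by $v(f)=\int_G f(s)v_s\,ds$. When $G$ is amenable and $v$ acts on an $L^p$ space, the transference principle of Coifman and Weiss \cite{CW} gives $\|v(f)\|\le\|\lambda_p(f)\|$. For other groups the norms $\sup_v\|v(f)\|$ and $\|\lambda_p(f)\|$ differ. The corresponding completions of $L^1(G)$ are denoted by $F^p(G)$ and $F^p_\lambda(G)$.

Phillips \cite{Ph} extended both constructions to an action of $G$ on an algebra $A$ of operators on an $L^p$ space. This gives the full and reduced crossed products, and a contractive homomorphism with dense range
\[
\kappa_p:F^p(G,A)\longrightarrow F^p_\lambda(G,A).
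\]
The following two theorems describe when this map is an isomorphism. The first was obtained independently by Phillips.

\begin{theorem}$($Gardella and Thiel \cite{GT}$)$
Let $1<p<\infty$. Then $\kappa_p:F^p(G)\to F^p_\lambda(G)$ is an isomorphism if and only if $G$ is amenable.
\end{theorem}

\begin{theorem}$($Matsumura \cite{Ma}$)$\label{thm:Mat}
Let an exact discrete group $G$ act on a compact space $X$. The full and reduced $C^*$-crossed products of $C(X)$ by $G$ coincide if and only if the action is amenable.
\end{theorem}

Theorem \ref{thm:Mat} was extended to locally compact groups in \cite{BEW}. Its ``if'' part was proved for all $p$ by Gardella and Lupini \cite{GaL}.

For $p=2$ and a $C^*$-algebra $A$, the map $\kappa_2$ is always surjective, since homomorphisms of $C^*$-algebras have closed range. Phillips \cite{Ph} left open whether this carries over to $p\ne2$. For which groups, and for which actions, is the reduced $L^p$ crossed product a quotient of the full one?

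The closest earlier result that we know concerns the dual question for $A=\C$. Runde \cite{Ru} embedded the Fig\`a-Talamanca--Herz algebra $A_p(G)$ in a $p$-analogue $B_p(G)$ of the Fourier--Stieltjes algebra, isometrically when $G$ is amenable. He noted that an isometric embedding for all $p$ would imply Herz's inclusions \cite{He} between the algebras $A_p(G)$. As Cowling pointed out to him, these fail for noncompact semisimple Lie groups with finite center, by a theorem of Lohou\'e \cite{Lo}. That argument depends on the structure of those groups. We show that every nonamenable group gives an obstruction, for every $p\ne2$.

Throughout, groups are second countable. We write $\mathcal L=(\Z/2\Z)\wr\Z$ for the lamplighter group.

\begin{theorem}\label{thm:groups}
Suppose $p\in(1,2)\cup(2,\infty)$ and $G$ is a locally compact group. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is amenable;
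\item[(ii)] $\kappa_p:F^p(G,A)\to F^p_\lambda(G,A)$ is surjective for every action of $G$ on an $L^p$ operator algebra $A$;
\item[(iii)] $\kappa_p$ is surjective for the trivial action on the algebra $\mathcal K(\ell^p)$ of compact operators;
\item[(iv)] $\kappa_p:F^p(G\times\mathcal L)\to F^p_\lambda(G\times\mathcal L)$ is surjective.
\end{enumerate}
If $G$ is discrete, these are also equivalent to:
\begin{enumerate}
\item[(v)] $\kappa_p$ is surjective for $A=C(X)$, for every compact metrizable $G$-space $X$.
\end{enumerate}
\end{theorem}

Our second result treats a single action.

\begin{theorem}\label{thm:actions}
Suppose $p\in(1,2)\cup(2,\infty)$, and let a countable exact group $G$ act on a compact metrizable space $X$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] the action is free;
\item[(b)] $X$ carries no invariant probability measure;
\item[(c)] $G$ contains a nonabelian free subgroup.
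\end{enumerate}
Then $\kappa_p:F^p(G,C(X))\to F^p_\lambda(G,C(X))$ is surjective if and only if the action is amenable. In that case it is an isometric isomorphism.
\end{theorem}

A countable linear group is exact \cite{GHW}, and it is either amenable or contains a nonabelian free subgroup \cite{Ti}. So for linear groups the conclusion holds for every action on a compact metrizable space. The proof also gives the $L^p$ version of Matsumura's theorem, for which (a)--(c) are not needed.

\begin{theorem}\label{thm:wc}
Suppose $p\in(1,2)\cup(2,\infty)$, and let a countable exact group $G$ act on a compact metrizable space $X$. Then $\kappa_p:F^p(G,C(X))\to F^p_\lambda(G,C(X))$ is bijective if and only if the action is amenable.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The situation differs sharply from $p=2$, where surjectivity carries no information. Under the hypotheses of Theorem \ref{thm:actions}, a surjective $\kappa_p$ is automatically injective.
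\item The starting point is that surjectivity allows us to transfer bounds from the regular representation to spaces of the form $L^p(Y;L^2(G))$. This is a covariant form of the observation in \cite{Ru} described above. Applied to a sum with random signs, it gives an inequality for positive operators on $L^{p/2}$, and this inequality detects amenability.
\item Theorem \ref{thm:actions} also requires passing from continuous to measurable coefficients. The reduced norm is a supremum over all orbits, so it is not stable under changes on sets of small measure. We use exactness to replace it by norms of local pieces, which can be controlled.
\end{enumerate}
\end{remark}

We do not decide whether the factor $\mathcal L$ in (iv) can be dropped for every $G$. It can be dropped for almost connected groups and for countable linear groups (Corollary \ref{cor:scalar}).

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and collects the results we quote. Section \ref{sec:transfer} contains the transference to Hilbert space valued functions. Groups are treated in Section \ref{sec:groups} and actions in Sections \ref{sec:actions} and \ref{sec:kesten}. The Appendix recalls the transference argument for the amenable case.

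\section{\textbf{Preliminaries}}\label{sec:prelim}

All $L^p$ spaces are complex and taken over $\sigma$-finite measures, and $p'=p/(p-1)$. The pairing $\langle\cdot,\cdot\rangle$ between $L^p$ and $L^{p'}$ is bilinear.

\subsection{Crossed products}
We follow \cite{Ph}. An $L^p$ operator algebra is a Banach algebra $A$ with a nondegenerate isometric representation on an $L^p$ space. An action $\alpha$ of $G$ on $A$ is assumed continuous and isometric. A covariant representation $(\pi,v)$ on an $L^p$ space $E$ consists of a nondegenerate contractive representation $\pi$ of $A$ and a strongly continuous isometric representation $v$ of $G$, with $v_s\pi(a)v_s^{-1}=\pi(\alpha_s(a))$. For $f\in C_c(G,A)$ put
\[
\pi\rtimes v(f)=\int_G\pi(f(s))v_s\,ds .
\]
A nondegenerate contractive representation $\pi_0$ of $A$ on an $L^p$ space $E_0$ induces a regular covariant representation on $L^p(G;E_0)$. Its integrated form is
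\[
\big(\operatorname{Ind}\pi_0(f)\zeta\big)(t)=\int_G\pi_0\big(\alpha_{t^{-1}}(f(s))\big)\zeta(s^{-1}t)\,ds .
\]
The algebras $F^p(G,A)$ and $F^p_\lambda(G,A)$ are the completions of $C_c(G,A)$ for the norms
\[
\|f\|_{\max}=\sup_{(\pi,v)}\|\pi\rtimes v(f)\|,\qquad \|f\|_\lambda=\sup_{\pi_0}\|\operatorname{Ind}\pi_0(f)\| .
\]
The map $\kappa_p$ extends the identity of $C_c(G,A)$.

Let $(\pi,v)$ be covariant on $E$, and define an operator on $L^p(G;E)$ by
\[
(f^\sharp\zeta)(t)=\int_G\pi(f(s))v_s\zeta(s^{-1}t)\,ds .
\]
The isometry $\zeta\mapsto(t\mapsto v_t^{-1}\zeta(t))$ carries $f^\sharp$ to $\operatorname{Ind}\pi(f)$. This is Fell's absorption principle, and it gives
\begin{equation}\label{eq:fell}
\|f^\sharp\|\le\|f\|_\lambda .
\end{equation}

\subsection{Duality}\label{ss:dual}
Let $A$ be $\C$, $C(X)$ or $\mathcal K(\ell^p)$. Its opposite algebra is $\C$, $C(X)$ or $\mathcal K(\ell^{p'})$ respectively. Put $\pi'(a)=\pi(a)^*$ and $v'_s=v_{s^{-1}}^*$. The spaces are reflexive and $A$ has a bounded approximate identity, so nondegeneracy and strong continuity pass to $(\pi',v')$. We obtain a bijection between the covariant representations for the exponents $p$ and $p'$, which preserves the regular ones. Moreover
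\[
\big(\pi\rtimes v(f)\big)^*=\pi'\rtimes v'(f^\circ),\qquad f^\circ(s)=\Delta(s)^{-1}\alpha_s(f(s^{-1})),
\]
where $\Delta$ is the modular function. Hence $f\mapsto f^\circ$ is isometric for both norms, and $\kappa_p$ is surjective exactly when $\kappa_{p'}$ is. Accordingly, \emph{in the rest of this section and in Sections \ref{sec:transfer}--\ref{sec:actions} we assume $p>2$ and put $r=p/2$.}

\subsection{Actions of countable groups}
Let a countable group $G$ act on a set $Y$. For a finitely supported map $f$ from $G$ to the bounded functions on $Y$, and for $y\in Y$, put
\[
\big(T_y(f)\zeta\big)(t)=\sum_{s\in G}f(s)(ty)\,\zeta(s^{-1}t).
\]
We write $\|T_y(f)\|_q$ for the norm of this operator on $\ell^q(G)$.

Let $X$ be a compact metrizable $G$-space, and let $\pi$ be a unital contractive representation of $C(X)$ on $L^q(Y)$, with $q\neq2$. For real $a$ and small $t$, the invertible isometry $\pi(e^{ita})$ is close to the identity. By Lamperti's theorem it is a multiplication operator (see \cite[Section 2]{Ga}). So there is a measurable map $\varphi:Y\to X$ such that every $\pi(a)$ is multiplication by $a\circ\varphi$. Then $\operatorname{Ind}\pi(f)$ acts as $T_{\varphi(y)}(f)$ on the fibre over $y$. Consequently, for any exponent $q\ne2$, the reduced norm satisfies
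\begin{equation}\label{eq:red}
\|f\|_\lambda\le\sup_{x\in X}\|T_x(f)\|_q .
\end{equation}

For a finite set $S\subset G$ and a map $b:X\to\Prob(G)$, put
\[
D_{S,b}(x)=\sum_{s\in S}\|sb^x-b^{sx}\|_1 .
\]
Call $b$ \emph{admissible} if it is continuous and all the measures $b^x$ are supported in one finite set. The action is \emph{amenable} if, for every $S$, the number $\sup_X D_{S,b}$ can be made arbitrarily small with $b$ admissible. The group $G$ is \emph{exact} if and only if it has an amenable action on some compact metrizable space \cite[Sections 4.3 and 5.1]{BO}.

We use three theorems from ergodic theory. The Bernoulli shift is the action of $G$ on $[0,1]^G$ with the product measure.

\begin{theorem}$($Gaboriau and Lyons \cite{GL}$)$\label{thm:GL}
If $G$ is countable and nonamenable, the free group of rank two has an essentially free measure preserving action on $[0,1]^G$, almost every orbit of which lies in an orbit of the Bernoulli shift.
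\end{theorem}

\begin{theorem}$($Ab\'ert and Weiss \cite{AW}$)$\label{thm:AW}
Let a countably infinite group $G$ act essentially freely on a standard probability space $(X,\mu)$, preserving $\mu$. Let $\psi$ be a measurable map from $[0,1]^G$ to a finite set, and let $T\subset G$ be finite. Then the law of $(\psi(ty))_{t\in T}$ is a limit of laws of $(\psi_i(tx))_{t\in T}$, with $\psi_i$ measurable on $X$.
\end{theorem}

\begin{theorem}$($Nadkarni \cite{Na}; Becker and Kechris \cite[Chapter 4]{BK}$)$\label{thm:BK}
Suppose a Borel action of a countable group on a standard Borel space $X$ has no invariant probability measure. Then there are two Borel injections $X\to X$, with disjoint ranges, which keep each point in its orbit.
\end{theorem}

By composing these injections we get any finite number of them with disjoint ranges.

\subsection{Three elementary lemmas}
The first lemma is the classical criterion of Kesten and Day.

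\begin{lemma}\label{lem:day}
If $G$ is locally compact and nonamenable, then for each $\epsilon>0$ there is a finitely supported probability measure $m=\sum_{j=1}^nm_j\delta_{s_j}$ with $\|\lambda_r(m)\|<\epsilon$.
\end{lemma}

\begin{proof}
Suppose the uniform measure on every finite set $S\ni e$ has norm one on $L^r(G)$. By uniform convexity there are unit vectors $\zeta\geq0$ which are almost invariant under $S$. The densities $\zeta^r$ then cluster at a left invariant mean on $L^\infty(G)$, a contradiction. So one of these measures has norm less than one, and we take a convolution power of it.
\end{proof}

Let $K_p$ denote the constant in Khintchine's inequality.

\begin{lemma}\label{lem:sign}
Let $\zeta_1,\dots,\zeta_n$ belong to an $L^p$ space. Suppose that for each $\theta\in\{\pm1\}^n$ there is a linear contraction $u_\theta$ with $u_\theta\zeta_j=\theta_j\zeta_j$ for all $j$. Then
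\[
\Big\|\sum_j\zeta_j\Big\|_p^2\le K_p^2\Big\|\sum_j|\zeta_j|^2\Big\|_r\le K_p^2\sum_j\|\zeta_j\|_p^2 .
\]
\end{lemma}

\begin{proof}
We have $\sum_j\zeta_j=u_\theta\sum_j\theta_j\zeta_j$, so $\|\sum_j\zeta_j\|_p^p\le\|\sum_j\theta_j\zeta_j\|_p^p$. Average over $\theta$ and apply Khintchine's inequality at each point. The second inequality is the triangle inequality in $L^r$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $F$ be the free group on $a,b_1,\dots,b_n$, let $N\geq1$, and let $\zeta\in\ell^p(F)$. Suppose that for each $w\in F$ at most $d$ of the numbers $\zeta(a^{-k}w)$, $1\le k\le N$, are nonzero. Then
\[
\Big\|\sum_{j=1}^n\sum_{k=1}^N\lambda_p(b_ja^k)\zeta\Big\|_p\le d^{1/p'}\big((nN)^{1/p}+n\big)\|\zeta\|_p .
\]
\end{lemma}

\begin{proof}
Put $\zeta_1=\sum_k\lambda_p(a^k)\zeta$. H\"older's inequality gives
\[
|\zeta_1(w)|^p\le d^{p-1}\sum_k|\zeta(a^{-k}w)|^p,
\]
so $\|\zeta_1\|_p\le d^{1/p'}N^{1/p}\|\zeta\|_p$. Let $W_j$ be the set of reduced words beginning with $b_j^{-1}$. The map $(k,w)\mapsto a^{-k}w$ is injective for $w\in W_j$, so $\|1_{W_j}\zeta_1\|_p\le d^{1/p'}\|\zeta\|_p$.

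The function $\lambda_p(b_j)(1_{F\setminus W_j}\zeta_1)$ is supported on words beginning with $b_j$. These $n$ functions therefore have disjoint supports, and their sum has norm at most $n^{1/p}\|\zeta_1\|_p$. Adding the $n$ remaining terms gives the result.
\end{proof}

\section{\textbf{Transference to Hilbert space valued functions}}\label{sec:transfer}

The next proposition is the only consequence of surjectivity that we use.

\begin{proposition}\label{prop:key}
Suppose $\kappa_p:F^p(G,A)\to F^p_\lambda(G,A)$ is surjective. Then there is a constant $C$ such that
\begin{equation}\label{eq:key}
\Big\|\int_G\pi(f(s))v_s\xi\otimes\lambda_2(s)u\,ds\Big\|_{L^p(Y;L^2(G))}\le C\|f\|_\lambda\|\xi\|_p\|u\|_2
\end{equation}
for every covariant representation $(\pi,v)$ on a space $L^p(Y)$, and all $f\in C_c(G,A)$, $\xi\in L^p(Y)$ and $u\in L^2(G)$.
\end{proposition}

\begin{proof}
We apply the Gaussian construction \cite[Appendix A.7]{BHV} to the real regular representation and complexify. It provides a standard probability space $\Omega$, a strongly continuous isometric representation $U$ of $G$ on $L^p(\Omega)$, and a linear map $W:L^2(G)\to L^p(\Omega)$, such that
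\[
U_sW(u)=W(\lambda_2(s)u),\qquad \int_\Omega W(u)W(w)=\int_Guw,\qquad \|u\|_2\le\|W(u)\|_p\le\gamma_p\|u\|_2 .
\]
The pair $(\pi\otimes1,v\otimes U)$ is covariant on $L^p(Y\times\Omega)$. Its integrated form extends to a contractive representation $\Theta$ of $F^p(G,A)$. The closed subspace
\[
\mathcal E=(1\otimes W)L^p(Y;L^2(G))
\]
is invariant under $\Theta$.

We claim that $\Theta(a)$ vanishes on $\mathcal E$ whenever $\kappa_p(a)=0$. Take $\xi\in L^p(Y)$, $\eta\in L^{p'}(Y)$ and $u,w\in C_c(G)$, and put
\[
\psi(a)=\langle\Theta(a)(\xi\otimes W(u)),\,\eta\otimes W(w)\rangle .
\]
For $f\in C_c(G,A)$ we have
\[
\psi(f)=\int_G\langle\pi(f(s))v_s\xi,\eta\rangle\int_Gu(s^{-1}t)w(t)\,dt\,ds=\langle f^\sharp(u\otimes\xi),\,w\otimes\eta\rangle .
\]
By \eqref{eq:fell} and continuity,
\[
|\psi(a)|\le\|\kappa_p(a)\|\,\|u\|_p\|\xi\|_p\|w\|_{p'}\|\eta\|_{p'}\qquad\text{for all }a\in F^p(G,A).
\]
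The vectors $\xi\otimes W(u)$ span a dense subspace of $\mathcal E$, and the functionals $\eta\otimes W(w)$ separate its points. The claim follows.

By the open mapping theorem there is a constant $C_0$ such that each $f\in C_c(G,A)$ equals $\kappa_p(a)$ for some $a$ with $\|a\|_{\max}\le C_0\|f\|_\lambda$. By the claim, $\Theta(f)=\Theta(a)$ on $\mathcal E$. Applying this operator to $\xi\otimes W(u)$ gives \eqref{eq:key} with $C=\gamma_pC_0$.
\end{proof}

For $A=\C$ and the trivial representation, \eqref{eq:key} becomes
\begin{equation}\label{eq:herz}
\|\lambda_2(f)\|\le C\|\lambda_p(f)\|,\qquad f\in C_c(G).
\end{equation}

\section{\textbf{Analysis on nonamenable groups}}\label{sec:groups}

\begin{proof}[\textbf{Proof of the equivalence of (i)--(iv) in Theorem \ref{thm:groups}}]
If $G$ is amenable, so is $G\times\mathcal L$, and (ii)--(v) follow from Proposition \ref{prop:CW}. Clearly (ii) implies (iii). Now let $G$ be nonamenable. We show that (iii) and (iv) both fail. Fix $h\in C_c(G)$ with $h\geq0$ and $\int h=1$. Given $\epsilon>0$, take $m=\sum_{j=1}^nm_j\delta_{s_j}$ from Lemma \ref{lem:day}.

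\medskip
\textbf{Step I: Failure of (iii).}
Choose $2^n$ of the standard basis vectors of $\ell^p$ and label them $e_\omega$, $\omega\in\{\pm1\}^n$. Let $e_0$ be a further basis vector. Define operators of rank one and norm one by
\[
a_j\xi=\xi(0)\,2^{-n/p}\sum_\omega\omega_je_\omega .
\]
Let $u_\theta$ send $e_\omega$ to $e_{\theta\omega}$ and annihilate the other basis vectors. Then $u_\theta$ is a contraction of finite rank, and $u_\theta a_j=\theta_ja_j$. Put
\[
f(t)=\sum_{j=1}^n\sqrt{m_j}\,h(s_j^{-1}t)\,a_j .
\]
For any $\pi_0$ and any $\zeta\in L^p(G;E_0)$,
\[
\big(\operatorname{Ind}\pi_0(f)\zeta\big)(t)=\sum_j\sqrt{m_j}\,\pi_0(a_j)\,(h*\zeta)(s_j^{-1}t).
\]
We apply Lemma \ref{lem:sign} with the contractions $\pi_0(u_\theta)$. It shows that the square of the norm of this vector is at most $K_p^2\sum_jm_j\|(h*\zeta)(s_j^{-1}t)\|^2$. Taking the $L^r(G)$ norm in $t$ gives
\[
\|f\|_\lambda^2\le K_p^2\|\lambda_r(m)\|\le K_p^2\epsilon .
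\]

Now let $\pi$ be the identity representation on $\ell^p$, let $v$ be trivial, and take $\xi=e_0$ and $u=h$. The left side of \eqref{eq:key} is
\[
\Big(2^{-n}\sum_\omega\Big\|\sum_j\omega_j\sqrt{m_j}\,\lambda_2(s_j)(h*h)\Big\|_2^p\Big)^{1/p}.
\]
Since $p>2$, this is at least the corresponding quadratic mean, which equals $\|h*h\|_2$. So (iii) would give $\|h*h\|_2\le CK_p\epsilon^{1/2}\|h\|_2$ for every $\epsilon>0$, which is false.

\medskip
\textbf{Step II: Failure of (iv).}
The group $\mathcal L$ is generated by commuting involutions $k_i$, $i\in\Z$, and an element $z$ with $zk_iz^{-1}=k_{i+1}$. In its group algebra put
\[
P=\frac{1-k_0}2\prod_{0<|i|\le n}\frac{1+k_i}2 .
\]
This is a nonzero idempotent with $\|P\|_1=1$. For $1\le i,j\le n$ we have $k_iz^jP=z^jk_{i-j}P$. This equals $-z^jP$ if $i=j$, and $z^jP$ otherwise. Put
\[
f=\sum_{j=1}^n\sqrt{m_j}\,(\delta_{s_j}*h)\otimes z^jP\in C_c(G\times\mathcal L).
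\]
For a function $\zeta$ on $G\times\mathcal L$, write $\zeta'=(h\otimes P)*\zeta$. Then $f*\zeta=\sum_j\zeta_j$, where $\zeta_j=\sqrt{m_j}\,\lambda(s_j,z^j)\zeta'$. Left translation by $k_i$ changes the sign of $\zeta_i$ and fixes the other $\zeta_j$. So Lemma \ref{lem:sign} gives
\[
\|f*\zeta\|_p^2\le K_p^2\Big\|\sum_jm_j\lambda_r(s_j,z^j)|\zeta'|^2\Big\|_r\le K_p^2\|\lambda_r(m)\|\,\|\zeta\|_p^2 .
\]
In the last step we used the triangle inequality in $\ell^r(\mathcal L)$ at each point of $G$. Thus $\|\lambda_p(f)\|\le K_p\epsilon^{1/2}$.

In $L^2$ the same sign changes show that the $\zeta_j$ are orthogonal, so $\|f*\zeta\|_2=\|\zeta'\|_2$. Taking $\zeta=h\otimes P$ gives $\|\lambda_2(f)\|\geq\|h*h\|_2/\|h\|_2$. Hence \eqref{eq:herz} fails for $G\times\mathcal L$, and so does (iv).
\end{proof}

When there is a free subgroup, the auxiliary group is unnecessary. The next lemma is an elementary instance of the phenomenon found by Lohou\'e \cite{Lo}.

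\begin{lemma}\label{lem:F2}
If $G$ has a discrete nonabelian free subgroup, then \eqref{eq:herz} fails for every $C$.
\end{lemma}

\begin{proof}
For each $n$, the group $G$ contains a discrete copy of the group $F$ of Lemma \ref{lem:free}. Let $g=N^{-1}\sum_{j,k}\delta_{b_ja^k}$. A Borel fundamental domain for $F$ in $G$ shows that $g$ has the same convolution norms on $G$ as on $F$.

Lemma \ref{lem:free} with $d=N$ gives $\|\lambda_p(g)\|\le n^{1/p}+1$ once $N\geq n^p$. Testing on indicator functions of long intervals in $\langle a\rangle$ gives $\|\lambda_2(g)\|\geq n^{1/2}$. Now take $f=g*h$, with $h$ running through a contractive approximate identity in $C_c(G)$, and let $n\to\infty$.
\end{proof}

\begin{corollary}\label{cor:scalar}
Let $q\in(1,2)\cup(2,\infty)$. Let $H$ be an almost connected group, a countable linear group, or a group of the form $G\times\mathcal L$. The following are equivalent: $H$ is amenable; $F^q(H)\to F^q_\lambda(H)$ is surjective; $A_q(H)$ is closed in $B_q(H)$.
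\end{corollary}

\begin{proof}
Amenability implies the other two conditions, by Proposition \ref{prop:CW} and \cite[Corollary 5.3]{Ru}. Let $H$ be nonamenable. In the first two cases it has a discrete nonabelian free subgroup \cite{Ri,Ti}. By Lemma \ref{lem:F2}, Step II above and duality, the ratio $\|\lambda_2(f)\|/\|\lambda_q(f)\|$ is unbounded on $C_c(H)$ for every $q\ne2$. Surjectivity fails by \eqref{eq:herz} and \S\ref{ss:dual}.

Suppose $A_q(H)$ were closed in $B_q(H)$. Then the two norms would be equivalent on $A_q(H)$. The inclusion $B_2(H)\subset B_q(H)$ is contractive \cite[Theorem 4.7]{Ru}. So for $u,w\in C_c(H)$, the function $s\mapsto\langle\lambda(s)u,w\rangle$ would have $A_q(H)$ norm at most $C\|u\|_2\|w\|_2$. Pairing with $f$ would bound the above ratio for $q$ or for $q'$, according to the indexing convention for $A_q$. This is a contradiction.
\end{proof}

\section{\textbf{Analysis of actions on compact spaces}}\label{sec:actions}

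In this section $G$ is countable. Let $G$ act on a standard probability space $(Y,\mu)$, with $\mu$ quasi-invariant. Put
\[
\rho_s=\frac{d(s\mu)}{d\mu},\qquad v_s\xi(y)=\rho_s(y)^{1/p}\xi(s^{-1}y).
\]
For a finitely supported $f:G\to L^\infty(Y)$ and $\xi\in L^\infty(Y)$, define
\[
\mathcal S(f,\xi)=\Big(\sum_{s\in G}|f(s)\,v_s\xi|^2\Big)^{1/2},\qquad \|f\|_\mu=\operatorname*{ess\,sup}_{y\in Y}\|T_y(f)\|_p .
\]
We say that $(Y,\mu)$ has \emph{property} (S) if there is a constant $C$ such that, for all such $f$ and $\xi$,
\[
\|\mathcal S(f,\xi)\|_p\le C\|f\|_\mu\|\xi\|_p .
\]

Suppose $\kappa_p$ is surjective for $C(X)$, and let $\mu$ be a quasi-invariant probability measure on $X$. Apply \eqref{eq:key} to the representation by multiplication on $L^p(X,\mu)$, with $u=\delta_e$. Together with \eqref{eq:red}, this gives
\begin{equation}\label{eq:cont}
\|\mathcal S(f,\xi)\|_p\le C\sup_{x\in X}\|T_x(f)\|_p\,\|\xi\|_p,\qquad f\in C_c(G,C(X)).
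\end{equation}

We deduce the theorems from the following four propositions, whose proofs come afterwards.

\begin{proposition}\label{prop:meas}
Suppose $G$ is exact and $\kappa_p$ is surjective for $C(X)$. Then $(X,\mu)$ has property {\rm(S)} for every quasi-invariant probability measure $\mu$. If moreover $G$ is infinite and some such $\mu$ is invariant and essentially free, then the Bernoulli shift has property {\rm(S)}.
\end{proposition}

\begin{proposition}\label{prop:bern}
If $G$ is nonamenable, its Bernoulli shift does not have property {\rm(S)}.
\end{proposition}

For $1<q<\infty$, say that a quasi-invariant probability measure $\mu$ on $X$ has \emph{property} $(\mathrm K_q)$ if there is a constant $C$ such that
\begin{equation}\label{eq:K}
\sum_{s\in G}\int_X\phi(s)\,\rho_s^{1/q}\,d\mu\le C\sup_{x\in X}\|T_x(\phi)\|_q
\end{equation}
for all nonnegative $\phi\in C_c(G,C(X))$.

\begin{proposition}\label{prop:comp}
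Suppose $X$ has no invariant probability measure and $(X,\mu)$ has property {\rm(S)}. Then $\mu$ has property $(\mathrm K_r)$.
\end{proposition}

\begin{proposition}\label{prop:kesten}
Let $G$ be exact and $1<q<\infty$. If every quasi-invariant probability measure on $X$ has property $(\mathrm K_q)$, then the action is amenable.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:actions} assuming the propositions}]
If the action is amenable, Proposition \ref{prop:CW} applies. Conversely, let $\kappa_p$ be surjective. If $X$ has no invariant probability measure, the action is amenable by Propositions \ref{prop:meas}, \ref{prop:comp} and \ref{prop:kesten}.

Suppose instead that $\mu$ is an invariant probability measure. In case (a), Propositions \ref{prop:meas} and \ref{prop:bern} show that $G$ is amenable, and hence so is the action. In case (c), apply \eqref{eq:key} on $L^p(X,\mu)$, with $\xi=1$ and with each $f(s)$ a constant function. By \eqref{eq:red} this gives \eqref{eq:herz}, contrary to Lemma \ref{lem:F2}.
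\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:wc}}]
This argument applies to every $p\ne2$. One direction is Proposition \ref{prop:CW}. If $\kappa_p$ is bijective, then $\|\phi\|_{\max}\le C\|\phi\|_\lambda$. For $q=p$, the left side of \eqref{eq:K} is $\langle\pi\rtimes v(\phi)1,1\rangle$, where $\pi$ is multiplication on $L^p(X,\mu)$. By \eqref{eq:red}, every quasi-invariant $\mu$ has property $(\mathrm K_p)$, and Proposition \ref{prop:kesten} applies.
\end{proof}

\begin{proof}[\textbf{Proof that (v) implies (i) in Theorem \ref{thm:groups}}]
Let $G$ be nonamenable, and let $(Y,\nu)$ be its Bernoulli shift. By Proposition \ref{prop:bern} there are $f_i$ and $\xi_i$ with
\[
\|\mathcal S(f_i,\xi_i)\|_p>i\,\|f_i\|_\nu\|\xi_i\|_p .
\]
The translates of all the functions $f_i(s)$ and $\xi_i$ generate a separable unital $C^*$-subalgebra $C(X)$ of $L^\infty(Y)$. The measure $\nu$ induces an invariant measure $\mu$ of full support on $X$, under which these functions have the same joint law.

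The function $x\mapsto\|T_x(f_i)\|_p$ is lower semicontinuous. So its supremum equals its essential supremum, which is $\|f_i\|_\nu$. Hence \eqref{eq:cont} fails, and $\kappa_p$ is not surjective for $C(X)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:meas}}
We need the operator norm localization property of exact groups. It is well known (compare \cite{CTWY}), and we include a proof for $\ell^p$.

\begin{lemma}\label{lem:loc}
Let $G$ be exact, let $S\subset G$ be finite and let $\delta>0$. There is a finite set $B\subset G$ such that
\[
\sup_{x\in X}\|T_x(f)\|_p\le\sup_{x\in X}\|1_BT_x(f)1_B\|_p+\delta
\]
whenever $f$ is supported in $S$ and $|f(s)|\le1$ for all $s$.
\end{lemma}

\begin{proof}
Take an amenable compact $G$-space, a point $y$ of it, and an admissible map $b$ on it with $D_{S,b}\le\delta/|S|$. Let $B$ be a finite set containing the supports of all the values of $b$. Put $w_t(g)=b^{ty}(tg^{-1})$. Each $w_t$ is a probability measure on $G$, and $w_t(g)=0$ unless $t\in Bg$. Also $\|w_{st}-w_t\|_1\le\delta/|S|$ for $s\in S$.

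Let $M_g$ be multiplication by $t\mapsto w_t(g)$, and set
\[
T'=\sum_{g\in G}M_g^{1/p'}\,T_x(f)\,M_g^{1/p}.
\]
Right translation by $g$ identifies $1_{Bg}T_x(f)1_{Bg}$ with $1_BT_{gx}(f)1_B$. Since $\sum_gM_g=1$, H\"older's inequality gives $\|T'\|\le\sup_g\|1_BT_{gx}(f)1_B\|_p$.

The $(t,t')$ entry of $T'$ is that of $T_x(f)$ multiplied by $\sum_gw_t(g)^{1/p'}w_{t'}(g)^{1/p}$. This factor lies between $1-\|w_t-w_{t'}\|_1$ and $1$. So $T_x(f)-T'$ has at most $|S|$ nonzero entries in each row and column, each of modulus at most $\delta/|S|$. Its norm is at most $\delta$.
\end{proof}

Let $(Y,\nu)$ be $(X,\mu)$ for the first assertion of the proposition, and the Bernoulli shift for the second. Take $f$ and $\xi$ on $Y$, normalized so that $|f(s)|\le1$ and $|\xi|\le1$. Let $S$ be the support of $f$, and put $M=\|f\|_\nu$.

There are continuous functions $f_i(s)$, $s\in S$, and $\xi_i$ on $X$, bounded by one, with the following property. For each finite $T\subset G$, the law under $\mu$ of
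\[
\big(f_i(s)(tx),\ \xi_i(tx),\ \rho_s(x)\big)_{s\in S,\,t\in T}
\]
converges weakly to the law of the corresponding vector for $f$, $\xi$ and $\nu$. For the first assertion, it is enough to approximate $f(s)$ and $\xi$ almost everywhere. For the second we have $\rho_s=1$. We approximate by functions with finitely many values, apply Theorem \ref{thm:AW}, then apply Lusin's theorem, and take a diagonal sequence.

Fix $\delta>0$, take $B$ from Lemma \ref{lem:loc}, and put $N_i(x)=\|1_BT_x(f_i)1_B\|_p$. This is a continuous function of $x$. By the convergence in law, $\mu\{N_i>M+\delta\}\to0$. Choose a continuous $\vartheta:\mathbb R\to[0,1]$ which equals $1$ on $(-\infty,M+\delta]$ and $0$ on $[M+2\delta,\infty)$. Put
\[
\chi_i(x)=\prod_{t\in B}\vartheta\big(N_i(t^{-1}x)\big),\qquad g_i(s)=\chi_if_i(s).
\]
By quasi-invariance, $\mu\{\chi_i\ne1\}\to0$.

If $N_i(x)\geq M+2\delta$, then $\chi_i(tx)=0$ for all $t\in B$, and so $1_BT_x(g_i)=0$. For the other points $x$ we have $\|1_BT_x(g_i)1_B\|_p\le N_i(x)<M+2\delta$. Lemma \ref{lem:loc} therefore gives
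\[
\sup_{x\in X}\|T_x(g_i)\|_p\le M+3\delta .
\]
The functions $\mathcal S(g_i,\xi_i)=\chi_i\,\mathcal S(f_i,\xi_i)$ converge in law to $\mathcal S(f,\xi)$, and $\|\xi_i\|_p\to\|\xi\|_p$. Fatou's lemma and \eqref{eq:cont} now yield
\[
\|\mathcal S(f,\xi)\|_p\le C(M+3\delta)\|\xi\|_p .
\]
Letting $\delta\to0$ completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:bern}}
Let $(Y,\nu)$ be the Bernoulli shift, which is essentially free. Fix $n$, and an integer $N\geq n^p$. By Theorem \ref{thm:GL}, the group $F$ of Lemma \ref{lem:free} has an essentially free measure preserving action $(w,y)\mapsto w\cdot y$ within the $G$-orbits. By Rokhlin's lemma there is a set $E$ such that the sets $a^k\cdot E$, $1\le k\le N$, are disjoint and their union $D$ has measure at least $1/2$. In particular $\nu(E)\le1/N$.

Let $S\subset G$ be finite. Put $f_S(s)(y)=1$ if
\[
s\in S,\qquad s^{-1}y\in E,\qquad y=b_ja^k\cdot(s^{-1}y)\ \text{ for some }1\le j\le n,\ 1\le k\le N,
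\]
and put $f_S(s)(y)=0$ otherwise.

For almost every $y$ we may identify $G$ with the orbit $Gy$, which is a disjoint union of free $F$-orbits. The matrix of $T_y(f_S)$ is then nonnegative and dominated entrywise by that of $\sum_{j,k}\lambda_p(b_ja^k)1_E$. On each $F$-orbit, Lemma \ref{lem:free} applies with $d=1$, by the choice of $E$. Hence
\[
\|f_S\|_\nu\le(nN)^{1/p}+n .
\]
On the other hand, the points $(b_ja^k)^{-1}\cdot y$ are distinct for almost every $y$. So as $S$ increases to $G$, the function $\mathcal S(f_S,1_E)^2$ increases to $\sum_j1_{b_j\cdot D}$, whose integral is at least $n/2$. Since $p>2$, property (S) would give
\[
(n/2)^{1/2}\le C\big((nN)^{1/p}+n\big)N^{-1/p}\le C(n^{1/p}+1).
\]
This is false for large $n$. \qed

\subsection{Proof of Proposition \ref{prop:comp}}
Let $\phi\geq0$ be supported in $\{s_1,\dots,s_n\}$. Write $\phi_j=\phi(s_j)$ and $\Psi=\sum_j\phi_j\rho_{s_j}^{1/r}$. By Theorem \ref{thm:BK} there are Borel injections $\tau_\omega:X\to X$, $\omega\in\{\pm1\}^n$, with disjoint ranges. They have the form $\tau_\omega(x)=c_\omega(x)x$, with $c_\omega:X\to G$ Borel. For a finite set $T\subset G$, let
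\[
X_T=\{x\in X:c_\omega(x)\in T\text{ for all }\omega\}.
\]
Define a finitely supported $f$ by
\[
f\big(c_\omega(x)s_j\big)\big(\tau_\omega(x)\big)=2^{-n/p}\,\omega_j\,\phi_j(x)^{1/2}\qquad(x\in X_T),
\]
and let all its other values be zero. This is well defined because $\tau_\omega(x)$ determines $\omega$ and $x$.

Fix $x\in X$ and $\zeta\in\ell^p(G)$. The function $T_x(f)\zeta$ vanishes except at points $t=c_\omega(t'x)t'$ with $t'x\in X_T$. At such a point its value is
\[
2^{-n/p}\sum_j\omega_j\,\phi_j(t'x)^{1/2}\zeta(s_j^{-1}t').
\]
Sum the $p$-th powers over $\omega$ and $t'$, and apply Khintchine's inequality. This gives
\[
\|T_x(f)\zeta\|_p^p\le K_p^p\,\big\|T_x(\phi)|\zeta|^2\big\|_r^r,
\qquad\text{so}\qquad
\|f\|_\mu^2\le K_p^2\sup_{x\in X}\|T_x(\phi)\|_r .
\]

Next let $y=\tau_\omega(x)$ with $x\in X_T$, and put $c=c_\omega(x)$. Since $\rho_{cs_j}(y)=\rho_c(y)\rho_{s_j}(x)$, we have, almost everywhere,
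\[
\mathcal S(f,1)(y)^p=2^{-n}\rho_c(y)\,\Psi(x)^r .
\]
We change variables on each set where $c_\omega$ is constant, and sum over $\omega$. The result is
\[
\|\mathcal S(f,1)\|_p^p=\int_{X_T}\Psi^r\,d\mu .
\]
Now apply property (S) and let $T$ increase to $G$. We obtain
\[
\int_X\Psi\,d\mu\le\|\Psi\|_r\le C^2K_p^2\sup_{x\in X}\|T_x(\phi)\|_r ,
\]
which is $(\mathrm K_r)$. \qed

\section{\textbf{A criterion for amenability of an action}}\label{sec:kesten}

It remains to prove Proposition \ref{prop:kesten}. As in the $C^*$-algebraic case \cite{Ma,BEW}, the plan is to compare $X$ with an amenable $G$-space. Here positivity and a minimax argument take the place of the extension theorem for completely positive maps.

For finite positive measures $\alpha,\beta$ on a compact metrizable space, put
\[
[\alpha,\beta]=\Big(\frac{d\alpha}{d\sigma}\Big)^{1/q}\Big(\frac{d\beta}{d\sigma}\Big)^{1/q'}\sigma ,
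\]
where $\sigma$ is any finite measure dominating both. For continuous $g\geq0$,
\[
\int g\,d[\alpha,\beta]=\inf_h\Big(\frac1q\int g\,h^q\,d\alpha+\frac1{q'}\int g\,h^{-q'}\,d\beta\Big),
\]
the infimum being over continuous $h>0$. One inequality is Young's. For the other, take the pointwise minimizer over $h\in[1/i,i]$, approximate it by continuous functions, and let $i\to\infty$. It follows that $(\alpha,\beta)\mapsto\int g\,d[\alpha,\beta]$ is concave, superadditive and weak$^*$ upper semicontinuous.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:kesten}}]
Let $Y$ be an amenable compact metrizable $G$-space. Let $G$ act diagonally on $X\times Y$, and let $\operatorname{pr}:X\times Y\to X$ be the projection. Fix a quasi-invariant probability measure $\mu$ on $X$.

\medskip
\textbf{Step I: Two measures on $X\times Y$.}
For probability measures $\alpha,\beta$ on $X\times Y$ and $\phi\geq0$, put
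\[
\Lambda(\phi;\alpha,\beta)=\sum_{s\in G}\int\phi(s)\circ\operatorname{pr}\;d[s\alpha,\beta].
\]
Let $\zeta\in\ell^q(G)$ and $\zeta'\in\ell^{q'}(G)$ be nonnegative unit vectors, and let $z$ be a point above $x\in X$. Take
\[
\alpha=\sum_t\zeta(t)^q\delta_{tz},\qquad\beta=\sum_t\zeta'(t)^{q'}\delta_{tz}.
\]
By superadditivity, $\Lambda(\phi;\alpha,\beta)\geq\langle T_x(\phi)\zeta,\zeta'\rangle$. So \eqref{eq:K} implies that, for each $\phi\geq0$,
\[
\max_{\alpha,\beta}\Big(C\Lambda(\phi;\alpha,\beta)-\sum_s\int\phi(s)\rho_s^{1/q}\,d\mu\Big)\geq0 .
\]
The expression in brackets is linear in $\phi$. It is concave and upper semicontinuous in $(\alpha,\beta)$, which ranges over a compact convex set. By Ky Fan's minimax theorem \cite{Fan}, one pair $(\alpha,\beta)$ makes it nonnegative for all $\phi\geq0$. That is,
\begin{equation}\label{eq:dom}
C\operatorname{pr}_*[s\alpha,\beta]\geq\rho_s^{1/q}\mu\qquad\text{for all }s\in G.
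\end{equation}

The $\mu$-singular parts of $\operatorname{pr}_*\alpha$ and $\operatorname{pr}_*\beta$ are carried by a $G$-invariant $\mu$-null set. Discarding the parts of $\alpha$ and $\beta$ above this set preserves \eqref{eq:dom}. We may therefore disintegrate
\[
\alpha=\int\delta_x\otimes\alpha_x\,d\mu(x),\qquad\beta=\int\delta_x\otimes\beta_x\,d\mu(x),
\]
where $\alpha_x$ and $\beta_x$ are finite measures on $Y$. The fibre of $s\alpha$ at $x$ is $\rho_s(x)\,s\alpha_{s^{-1}x}$. Since $\rho_s>0$ almost everywhere, \eqref{eq:dom} says that on an invariant conull set of points $x$,
\begin{equation}\label{eq:fibre}
[s\alpha_{s^{-1}x},\beta_x](Y)\geq1/C\qquad\text{for all }s\in G.
\end{equation}

\medskip
\textbf{Step II: An equivariant map into $\Prob(Y)$.}
For such $x$, let $\mathcal M_x=\{s\alpha_{s^{-1}x}:s\in G\}$. Choose a finite measure $\sigma$ on $Y$ dominating $\beta_x$ and all members of $\mathcal M_x$. Let $Q_x\subset L^q(\sigma)$ be the closed convex hull of the functions $(d\gamma/d\sigma)^{1/q}$, $\gamma\in\mathcal M_x$.

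By \eqref{eq:fibre}, every element of $Q_x$ has pairing at least $1/C$ with $(d\beta_x/d\sigma)^{1/q'}$. Hence the unique element $\zeta_x$ of least norm in $Q_x$ is nonzero. The probability measure
\[
\nu_x=\zeta_x^q\,\sigma/\|\zeta_x\|_q^q
\]
depends only on the set $\mathcal M_x$, and not on $\sigma$. Since $\mathcal M_{tx}=t\mathcal M_x$, we get $\nu_{tx}=t\nu_x$.

The map $x\mapsto\nu_x$ is measurable. To see this, enumerate the finitely supported rational probability vectors on $G$. Each defines an element $\zeta$ of $Q_x$ for which the measure $\zeta^q\sigma$ depends measurably on $x$. For each $i$, take the first of these elements whose norm is within $1/i$ of the infimum. By uniform convexity they converge to $\zeta_x$.

\medskip
\textbf{Step III: Conclusion.}
Suppose the action on $X$ is not amenable. Then there are a finite set $S$ and $\epsilon>0$ such that $\sup_XD_{S,b}\geq\epsilon$ for all admissible $b$. Since $D_{S,b}$ is convex in $b$, the real continuous functions which dominate some $D_{S,b}$ form a convex set. This set is disjoint from the open convex set of functions that are everywhere less than $\epsilon$. By the Hahn--Banach theorem there is a probability measure $\mu_0$ on $X$ with
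\begin{equation}\label{eq:HB}
\int_XD_{S,b}\,d\mu_0\geq\epsilon\qquad\text{for all admissible }b.
\end{equation}
Apply Steps I and II to $\mu=\sum_sc_s\,s\mu_0$, where $c_s>0$ and $\sum_sc_s=1$. Choose an admissible map $b_Y$ on $Y$ with $D_{S,b_Y}\le\epsilon/2$, and put
\[
b^x=\int_Yb_Y^y\,d\nu_x(y).
\]
By equivariance, $D_{S,b}\le\epsilon/2$ at $\mu$-almost every point. The map $b$ is measurable and takes values in a finite dimensional simplex. So it is a $\mu$-almost everywhere limit of admissible maps $b_i$. Since $\mu$ is quasi-invariant and $\mu_0\ll\mu$, dominated convergence gives $\lim_i\int D_{S,b_i}\,d\mu_0\le\epsilon/2$. This contradicts \eqref{eq:HB}.
\end{proof}

\section{\textbf{Appendix}}

\subsection{Transference in the amenable case}
The following is the Coifman--Weiss argument \cite{CW} written for crossed products. Versions of it appear in \cite{GT,GaL}.

\begin{proposition}\label{prop:CW}
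Let $1<p<\infty$, $p\ne2$. Suppose that $G$ is amenable, or that $G$ is countable and $A=C(X)$ for an amenable compact metrizable $G$-space $X$. Then $\kappa_p$ is an isometric isomorphism.
\end{proposition}

\begin{proof}
Let $(\pi,v)$ be covariant on $E$, and let $\xi\in E$ and $\eta\in E^*$ be unit vectors.

In the first case, take a probability density $b$ on $G$, and put $\zeta(t)=b(t)^{1/p}\xi$ and $\zeta'(t)=b(t)^{1/p'}\eta$. In the second, take an admissible map $b$, write $b_t(x)=b^x(t)$, and put $\zeta(t)=\pi(b_t^{1/p})\xi$ and $\zeta'(t)=\pi(b_t^{1/p'})^*\eta$. In both cases $\zeta$ and $\zeta'$ are unit vectors. For the second case this uses that $\pi$ acts by multiplication operators. We have
\[
\langle f^\sharp\zeta,\zeta'\rangle=\int_G\langle\pi(f(s)h_s)v_s\xi,\eta\rangle\,ds,
\]
where, in the two cases respectively,
\[
h_s=\int_Gb(s^{-1}t)^{1/p}\,b(t)^{1/p'}\,dt,\qquad h_s(x)=\sum_t(sb^{s^{-1}x})(t)^{1/p}\,b^x(t)^{1/p'}.
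\]
By amenability we can choose $b$ so that $h_s$ is uniformly close to $1$ for $s$ in the support of $f$. Then \eqref{eq:fell} gives $|\langle\pi\rtimes v(f)\xi,\eta\rangle|\le\|f\|_\lambda$. Hence $\|f\|_{\max}=\|f\|_\lambda$.
\end{proof}

\section{\textbf{Open Problem}}

Is there a nonamenable group $G$ for which $F^p(G)\to F^p_\lambda(G)$ is surjective for some $p\in(1,2)\cup(2,\infty)$? By Lemma \ref{lem:F2}, such a group has no discrete nonabelian free subgroup. We also do not know whether Theorems \ref{thm:actions} and \ref{thm:wc} hold without exactness.

\end{document}
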